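\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{{\it Brief Report}\\
Teleportation of arbitrary multipartite qubit entanglement between any chosen parties, in the presence of unidentified malicious parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $n$-party states through which any $k$ senders can teleport an arbitrary $k$-qubit state to any $k$ receivers, exactly and with certainty, although $t$ unidentified parties are malicious. With a constant number of qubits per party, $k$ can be of order $n/\log n$ and $t/n$ can be any constant below $1/4$. The fraction $1/4$ is optimal when the senders act without waiting for messages. With only one qubit per party, $n=O\big((t+k\log 2k)\log^2(2k+t)\big)$ parties suffice.

PACS numbers: 03.67.Hk, 03.67.Mn, 03.67.Pp.
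\end{abstract}
\maketitle

Teleportation [1] turns shared entanglement and classical messages into a quantum channel. Rigolin [2] and Zhong [3] wrote out its extension to unknown $k$-qubit states. Zhong's channel is a cross Bell state, a product of $k$ Bell pairs that join the sending particles to the receiving ones. That scheme assumes that the two ends of every pair are known when the channel is prepared, and that nothing damages the channel afterwards.

Bravyi, Sharma, Szegedy and de Wolf [4] removed the first assumption. They call an $n$-party state $k$-pairable if local operations and classical communication (LOCC) can turn it into Bell pairs between any $k$ disjoint pairs of parties. Their networks of Bell pairs reach $k=n/\mathrm{polylog}\,n$ with ten qubits per party, and $k=n/2$ with $O(\log n)$ qubits per party (see also [5]). They left the behaviour under noise as an open question. For one qubit per party, $n=O(k^2)$ was obtained in [6] (see also [7]). Claudet, Mhalla and Perdrix [8] allowed $t$ malicious parties, and their argument combined with [6] gives $n=O((k+t)^2)$. However, those parties must be identified in advance. In a network of Bell pairs, the few neighbours of a sender can always cut her off.

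Here we remove both assumptions together. The malicious parties are unknown and may lie about their measurements, yet the resource state has linear or nearly linear size. The idea is that a choice of measurement bases programs a linear circuit hidden in an error-correcting code. Our first construction borrows packed secret sharing and routing networks from classical multiparty computation [9--11]. The same multiplication property of codes underlies the addressable transversal gates of [12]. Our second construction, for one qubit per party, programs the circuit through products of linear polynomials, which we control by Weil's bound as Cheng and Wan did for a decoding problem [13].

Throughout, $n$ parties hold at most $m$ qubits each of a correctly prepared state. A {\it request} is a list of $k$ disjoint pairs $(a_i,b_i)$ of parties, announced after the state has been distributed. We call $a_i$ the sender and $b_i$ the receiver. Faulty parties may act jointly and arbitrarily on their own qubits and may send arbitrary messages, different ones to different recipients. Messages between honest parties arrive unchanged, and a missing message is replaced by a default value. We write $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$. Logarithms are binary. All fields $\F_q$ have characteristic two, and a {\it symbol} of $\F_q$ is stored in $\log q$ qubits by means of a fixed basis over $\F_2$.

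{\it Definition.} A state is a {\it $(k,t)$-channel} if for every request there is an LOCC protocol with the following property. Whichever set of at most $t$ parties is faulty, and whatever they do, every requested pair with two honest members ends with $\ket\Phi$ on two output qubits $A_i,B_i$, with certainty. The protocol may not depend on the faulty set.

Since $\ket\Phi$ is pure, these pairs are uncorrelated with everything the faulty parties hold. When the $2k$ requested parties are honest, they therefore share a cross Bell state. For an unknown state $\ket\varphi$ of qubits $C_1,\dots,C_k$ held by the senders,
\begin{equation}
\ket\varphi_{C_1\cdots C_k}\bigotimes_{i=1}^k\ket\Phi_{A_iB_i}
=2^{-k}\sum_{\sigma_1,\dots,\sigma_k}\Big[\bigotimes_{i=1}^k(\sigma_i\otimes1)\ket\Phi_{C_iA_i}\Big]
(\sigma_1\otimes\cdots\otimes\sigma_k)\ket\varphi_{B_1\cdots B_k},
\end{equation}
where each $\sigma_i$ runs over $1,\sigma_x,\sigma_y,\sigma_z$. So $k$ Bell measurements and $k$ Pauli corrections complete the teleportation, as in [3]. It remains to construct $(k,t)$-channels.

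Our states have the form $\ket{\mathcal C}\propto\sum_{c\in\mathcal C}\ket c$ for a binary linear code $\mathcal C$. Given a request, we divide the qubits other than the $A_i,B_i$ into $Z$-qubits and $X$-qubits. These are measured in the eigenbases of $\sigma_z$ and $\sigma_x$ respectively, and the outcomes are sent to the receivers. The following criterion extends the fault-free one of [4].

{\it Lemma 1.} Suppose that every request has such a division for which the following hold, for every $i$ and every set $E$ of at most $2t$ parties other than $a_i,b_i$.

(Z) Every word of $\mathcal C$ that vanishes on the $Z$-qubits held outside $E$ has equal bits at $A_i$ and $B_i$.

(X) Some word of $\mathcal C$ has ones at $A_i$ and $B_i$, and all its other ones lie on $X$-qubits held outside $E$.

\noindent Then $\ket{\mathcal C}$ is a $(k,t)$-channel.

{\it Proof.} The state $\ket{\mathcal C}$ is fixed by the product of $\sigma_x$ over the support of any word of $\mathcal C$, and by the product of $\sigma_z$ over the support of any word of $\mathcal C^\perp$. By linear algebra, (Z) gives a word of $\mathcal C^\perp$ with ones at $A_i,B_i$ and all its other ones on $Z$-qubits outside $E$. The operators belonging to this word and to the word in (X) commute with all the measurements. Hence, in a fault-free run with outcome list $o$, the qubits $A_iB_i$ end in a joint eigenstate of $\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$. This is a Bell state $\Phi_i(o)$, and for every admissible $E$ it is determined by the outcomes outside $E$.

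Now let $F$ be the faulty set, with $a_i,b_i\notin F$. The honest measurements do not depend on any message. So nothing that $F$ does changes the joint state of $A_iB_i$ and the honest outcomes. The honest outcomes thus extend to a list $o$ that can occur in a fault-free run, and $A_iB_i$ is in the state $\Phi_i(o)$.

The receiver $b_i$ looks for a set $F'$ of at most $t$ parties other than $a_i,b_i$, and for a possible fault-free list $o'$ that agrees with the received list outside $F'$. Such a choice exists, since $(F,o)$ is one. For any such choice, $o$ and $o'$ agree outside $E=F\cup F'$, so $\Phi_i(o')=\Phi_i(o)$. He then applies the Pauli matrix that turns $\Phi_i(o')$ into $\ket\Phi$. $\square$

{\it Definition.} A {\it programmable circuit} over $\F_q$ has an input $\xi\in\F_2^k$ and $N$ gates. Gate $j$ receives $u_j$ and returns $z_j$, where
\begin{equation}
u_j=\lambda_j(\xi,z_1,\dots,z_{j-1}),\qquad z_j=\mu_ju_j .\label{gate}
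\end{equation}
The $\lambda_j$ are fixed linear forms, and each output of the circuit is a fixed linear form $h(\xi,z)$. Only the multipliers $\mu_j\in\F_q$ may depend on the request.

The fixed linear forms will be built into the code and will cost no qubits. Only the $N$ multiplications have to be enforced by measurements. We first do this with several qubits per party.

{\it Theorem 1.} For every $\varepsilon\in(0,1/4)$ there is a constant $C_\varepsilon$ such that, whenever $1\le k\le n/2$ and $t\le(1/4-\varepsilon)n$, there is an $n$-party $(k,t)$-channel with
\begin{equation}
m\le C_\varepsilon\Big(1+\frac{k\log 2k}{n}\Big).
\end{equation}
In particular, $m$ is bounded for $k\le n/\log n$, and $m=O(\log n)$ for $k=\lfloor n/2\rfloor$.

{\it Proof.} We begin with a circuit that has $N=O(n+k\log 2k)$ gates and one output $h_v$ for each party $v$. It will be programmable so that
\begin{equation}
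h_{a_i}=h_{b_i}=\xi_i\quad(1\le i\le k),\qquad h_v=0\quad\text{for all other }v.\label{route}
\end{equation}
A Bene\v s network [14] is an acyclic graph with $O(k\log 2k)$ edges in which $2k$ sources can be joined to $2k$ sinks, in any prescribed order, by vertex-disjoint paths. A superconcentrator [15] is an acyclic graph with $n$ sources, $n$ sinks and $O(n)$ edges, in which any set of sources can be joined to any equally large set of sinks, in some order, by vertex-disjoint paths. Identify the sinks of the first graph with $2k$ sources of the second. The sources $2i-1$ and $2i$ of the first graph can then be joined to the sinks $a_i$ and $b_i$ of the second, for all $i$ at once, by vertex-disjoint paths. Feed $\xi_i$ into these two sources, put a gate on every edge, and let every other vertex add what it receives. Taking $\mu_j=1$ on the paths and $\mu_j=0$ elsewhere gives Eq.~(\ref{route}).

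Next we fix a curve. Let $\ell$ be the least power of two with $\ell\ge1+6/\varepsilon$, and let $q=\ell^2$. For every $\nu\ge1$, the tower of Garcia and Stichtenoth [16] contains a curve over $\F_q$ of genus $g\le\ell^\nu$, with a rational point $P_\infty$ and at least $(\ell-1)\ell^\nu$ further rational points. Let $\mathcal L(d)$ be the space of functions on the curve that have a pole of order at most $d$ at $P_\infty$ and no other pole. We use three standard facts [17]:
\begin{itemize}
\item $\mathcal L(d)\mathcal L(d')\subseteq\mathcal L(d+d')$;
\item a nonzero function in $\mathcal L(d)$ has at most $d$ zeros;
\item if $d\ge2g+r-1$, a function in $\mathcal L(d)$ can take any prescribed values at $r$ rational points other than $P_\infty$.
\end{itemize}
Take the least $\nu\ge1$ with $(\ell-1)\ell^\nu\ge2n$, and put
\begin{equation}
w=\ell^\nu,\qquad \beta=\Big\lfloor\frac{(\ell-1)w}{2n}\Big\rfloor .
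\end{equation}
Then $g\le w$, $w\ge2n/\ell$, $1\le\beta\le\ell^2$ and $4\beta n>(\ell-1)w$. Consequently
\begin{equation}
\beta(n-4t)\ge4\varepsilon\beta n>\varepsilon(\ell-1)w\ge6w.\label{slack}
\end{equation}
Since $\beta n+w\le(\ell-1)w$, we can give each party $\beta$ rational points of its own and reserve $w$ others, all different from $P_\infty$. Split the gates into $\lceil N/w\rceil$ groups of at most $w$ gates. Within each group, attach the gates $j$ to distinct reserved points $P_j$.

A word of $\mathcal C$ is obtained from a vector $\xi\in\F_2^k$ and, for each group $G$, two functions
\begin{equation}
y_G\in\mathcal L(3w+2\beta t),\qquad f_G\in\mathcal L(6w+2\beta t).
\end{equation}
For $j\in G$ we put $z_j=f_G(P_j)$, and we require
\begin{equation}
y_G(P_j)=\lambda_j(\xi,z_1,\dots,z_{j-1}).\label{wire}
\end{equation}
Party $v$ holds the output bit $\tau(h_v(\xi,z))$, where $\tau:\F_q\to\F_2$ is a fixed $\F_2$-linear map with $\tau(1)=1$. For each group $G$ and each of its points $P$, it also holds the $q$ symbols
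\begin{equation}
f_G(P)+c\,y_G(P),\qquad c\in\F_q .
\end{equation}
This defines a binary linear code, independent of the request. We have $m=1+\lceil N/w\rceil\beta q\log q$, which is of the stated size.

Given a request, take the multipliers that yield Eq.~(\ref{route}). For each group choose $\alpha_G\in\mathcal L(3w)$ with $\alpha_G(P_j)=\mu_j$ for $j\in G$. The $Z$-qubits are those of the symbols with $c=\alpha_G(P)$. The $A_i,B_i$ are the output bits of $a_i,b_i$, and all remaining qubits are $X$-qubits.

To check (Z), consider a word that vanishes on the $Z$-qubits outside $E$. The function $f_G+\alpha_Gy_G$ lies in $\mathcal L(6w+2\beta t)$ and has at least $\beta(n-2t)$ zeros. By Eq.~(\ref{slack}) this number exceeds $6w+2\beta t$, so $f_G=\alpha_Gy_G$. Evaluating at $P_j$ and using Eq.~(\ref{wire}) gives Eq.~(\ref{gate}) for every gate. Hence Eq.~(\ref{route}) holds, and the bits at $A_i$ and $B_i$ both equal $\xi_i$.

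To check (X), run the circuit on the $i$th unit vector $\xi$, obtaining gate inputs $u_j$. Choose $y_G$ equal to $u_j$ at $P_j$ for $j\in G$, and zero at all points belonging to $E$. These are at most $w+2\beta t$ conditions, so this is possible. Put $f_G=\alpha_Gy_G$, so that Eq.~(\ref{wire}) holds. The resulting word vanishes on all $Z$-qubits and on all qubits of $E$. Its only nonzero output bits are $A_i$ and $B_i$. Lemma 1 completes the proof. $\square$

The fraction $1/4$ is familiar from exact quantum error correction [18]. It is not automatic in our setting, since with $m=n-1$ every two parties can share a Bell pair and any $t$ is tolerated. We show that it is the true limit for small memories. Call a protocol {\it one-way} if each sender performs one local operation, which produces her output qubit and a classical message, and takes no further part. The other parties may interact freely. The protocols of Lemma 1 are one-way.

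{\it Theorem 2.} If a $(k,t)$-channel with $k\ge1$ and $m<n-1$ has one-way protocols, then $4t\le n+m-3$.

{\it Proof.} Fix a party $a$ and number the others $1,\dots,n-1$. For such a party $b$, put $S=\{1,\dots,b-1\}$ and $S'=\{b+1,\dots,n-1\}$. Suppose that $|S|,|S'|\le2t$, and take a request containing $(a,b)$. Let $A$ be the output qubit of $a$, and $M$ her message.

For each value of $M$, the qubit $A$ is maximally mixed. Its joint state with the other parties is therefore the Choi state of a channel that encodes one qubit into those parties. The rest of the protocol decodes this qubit exactly after any Pauli error on at most $t$ parties of $S\cup S'$, because faulty parties may apply such an error and then behave honestly. By the Knill--Laflamme conditions [18], the erasure of any $2t$ of these parties is correctable. Erasing $S$ gives $I(A:S|M)=0$, and erasing $S'$ gives $I(A:Sb|M)=2$, where $I$ is the quantum mutual information. Data processing and the chain rule now yield
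\begin{equation}
I(a:b|S)\ge I(AM:b|S)\ge I(A:b|SM)=2 .
\end{equation}

The left side refers only to the resource state. It is nonnegative for every $b$ by strong subadditivity, and its sum over all $b$ is $I(a:1\cdots n-1)\le2m$. Hence at most $m$ values of $b$ satisfy $|S|,|S'|\le2t$. If $2t\ge n-2$, then all $n-1$ values do, contrary to $m<n-1$. Otherwise they are the integers from $n-1-2t$ to $2t+1$, and so $4t-n+3\le m$. $\square$

We turn to the case of one qubit per party. The construction above cannot simply be spread over more parties, because every qubit must now be able to serve as an output qubit.

{\it Theorem 3.} For all $k\ge1$ and $t\ge0$ there is a $(k,t)$-channel with $m=1$ and
\begin{equation}
n=O\big((t+k\log 2k)\log^2(2k+t)\big).
\end{equation}

For a set $S\subseteq\F_q$ write $P_S(x)=\prod_{v\in S}(x-v)$. The qubits will store the values of a single polynomial $f$. If $f$ vanishes on a measured set $S$, then $f=P_Sy$ for a polynomial $y$. The values of $P_S$ at points that no party holds can then act as multipliers. We need two lemmas. The first is the usual tree method for adding fractions [19].

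{\it Lemma 2.} Fix a set $W\subset\F_q$ of $2k$ points. There is a programmable circuit with $N\le4k(1+\lceil\log 2k\rceil)$ gates, where $N$ depends only on $k$, that has the following property. For any points $v_1,\dots,v_{2k}\notin W$, not necessarily distinct, and any nonzero $\gamma_1,\dots,\gamma_{2k}$, suitable nonzero multipliers give the outputs
\begin{equation}
h_\omega=\sum_{l=1}^{2k}\frac{\gamma_l\,\xi_{\lceil l/2\rceil}}{\omega-v_l},\qquad\omega\in W.\label{frac}
\end{equation}

{\it Proof.} Place the indices $l$ at the leaves of a binary tree of depth $\lceil\log 2k\rceil$. For a node with leaf set $T$, put
\[
Q_T=\prod_{l\in T}(x-v_l),\qquad R_T=Q_T\sum_{l\in T}\frac{\gamma_l\,\xi_{\lceil l/2\rceil}}{x-v_l}.
\]
Then $R_T$ is a polynomial of degree less than $|T|$. At a leaf it costs one gate. If $T$ has children $T'$ and $T''$, then $R_T=R_{T'}Q_{T''}+R_{T''}Q_{T'}$. We evaluate $R_{T'}$ and $R_{T''}$ at $|T|$ fixed points of $W$, multiply by the values of $Q_{T''}$ and $Q_{T'}$, add, and interpolate. Evaluation and interpolation are fixed linear maps, so this costs $2|T|$ gates, and each level costs at most $4k$. At the root, $2k$ more gates multiply $R_T(\omega)$ by $1/Q_T(\omega)$. All multipliers are nonzero because $v_l\notin W$. $\square$

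The second lemma says that $P_S$ can be given arbitrary nonzero values. It combines Weil's bound with a random subset argument in the manner of Erd\H os and R\'enyi [20].

{\it Lemma 3.} Let $r,k\ge1$ and $\rho=r+4k$. Let $s$ be the least positive integer with $2^s\ge8(6\rho s)^2$, so that $s=O(\log\rho)$. Put $q=2^s$ and $L=6\rho s$. For any set $J\subset\F_q$ of $r$ points there are $L$ disjoint pairs $\{p_i,p_i'\}\subset\F_q\setminus J$ with the following property. Let $I$ be any set of $2k$ indices, and prescribe any nonzero values on
\[
J_I=J\cup\{p_i,p'_i:i\in I\}.
\]
Then some set $S$, consisting of one point from each pair with $i\notin I$, makes $P_S$ take these values.

{\it Proof.} Draw the $2L$ points independently and uniformly from $\F_q$. Fix $I$ and condition on the pairs in $I$, so that $J_I$ is a fixed set of at most $\rho$ points. For a character $\chi$ of the group $\Gamma=(\F_q^*)^{J_I}$, write $\chi[v]=\chi\big((j-v)_{j\in J_I}\big)$ if $v\notin J_I$, and $\chi[v]=0$ otherwise.

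Weil's theorem [21, Theorem 5.41] states that $|\sum_{v\in\F_q}\psi(H(v))|\le(d-1)\sqrt q$ if $\psi$ is a multiplicative character of order $q-1$ and $H$ is a monic polynomial with $d$ distinct roots that is not a $(q-1)$th power. Outside $J_I$, a nontrivial $\chi$ has the form $\chi[v]=\psi(H(v))$ with $H=\prod_{j\in J_I}(x-j)^{d_j}$, where $0\le d_j<q-1$ and some $d_j\ne0$. The points of $J_I$ change the sum by at most $\rho\le\sqrt q$. Hence $|\mathbb E\,\chi[p_i]|\le\rho/\sqrt q$ for $i\notin I$, and
\begin{equation}
\mathbb E\,\Big|\frac{\chi[p_i]+\chi[p_i']}2\Big|\le\Big(\frac{1+\rho^2/q}2\Big)^{1/2}\le\frac34 .
\end{equation}
Consider the random variable
\begin{equation}
\Delta=\sum_I\ \sum_{\chi\ne1}\ \prod_{i\notin I}\Big|\frac{\chi[p_i]+\chi[p_i']}2\Big| .
\end{equation}
There are at most $L^{2k}\le q^k$ sets $I$, and at most $q^\rho$ characters for each. Also $(3/4)^3<1/2$ and $L-2k\ge3(\rho+k)s+6$. Therefore
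\[
\mathbb E\,\Delta\le q^{\rho+k}(3/4)^{L-2k}\le1/4 .
\]
The probability that two of the points coincide, or that one lies in $J$, is at most $(2L^2+2Lr)/q\le3/8$. So some choice has distinct points outside $J$ and $\Delta<1$.

Fix that choice, a set $I$ and prescribed values $\mu\in\Gamma$. By orthogonality of characters, the proportion of the $2^{L-2k}$ sets $S$ for which $P_S=\mu$ on $J_I$ is
\[
\frac1{|\Gamma|}\sum_\chi\overline{\chi(\mu)}\prod_{i\notin I}\frac{\chi[p_i]+\chi[p_i']}2\ \ge\ \frac{1-\Delta}{|\Gamma|}>0 .\qquad\square
\]

{\it Proof of Theorem 3.} Take $N$ from Lemma 2 and put $D=N+2k+2t$. Apply Lemma 3 to a disjoint union $J=J_0\cup J_1\cup J_2$ with
\begin{equation}
|J_0|=D+2t,\qquad|J_1|=N,\qquad|J_2|=D+2k .
\end{equation}
Let $V$ be the set of $2L$ points that it provides. Choose $W\subset J_0$ with $|W|=2k$, and label the gates of the circuit of Lemma 2 by the points of $J_1$. The set $J_0$ will protect against false outcomes, $J_1$ will run the circuit, and $J_2$ will tie the circuit to the requested qubits.

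A word of $\mathcal C$ consists of the bits of the symbols $f(v)$, $v\in V$. Here $f$ is any polynomial of degree less than $L-2k+D$ for which there are a polynomial $y$ of degree less than $D$ and a vector $\xi\in\F_2^k$ such that, with $z=(f(j))_{j\in J_1}$,
\begin{align}
f(j)&=y(j)&&(j\in J_0),\label{c0}\\
y(j)&=\lambda_j(\xi,z)&&(j\in J_1),\label{c1}\\
\sum_{j\in J_2}\frac{f(j)}{\omega-j}&=h_\omega(\xi,z)&&(\omega\in W).\label{c2}
\end{align}
These conditions are $\F_2$-linear and do not involve the request. Each bit goes to a different party. Thus $n=2Ls=12\rho s^2$ with $\rho=O(t+k\log 2k)$, as claimed.

Given a request, number the parties $a_1,b_1,\dots,a_k,b_k$ as $l=1,\dots,2k$. Party $l$ holds the coefficient of some basis element $e_l$ in some symbol $f(v_l)$. Several of these parties may share a symbol. Let $U$ be the set of distinct points $v_l$, and define the nonzero constants
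\begin{equation}
c_v=\frac{P_W(v)}{P_U'(v)P_{J_2}(v)}\quad(v\in U),\qquad\gamma_l=c_{v_l}e_l ,
\end{equation}
where the prime denotes the derivative. Let $\mu_j$ be the multipliers that Lemma 2 gives for these $v_l$ and $\gamma_l$. Choose $2k$ of the pairs of Lemma 3 so that they cover $U$. That lemma then gives a set $S\subset V\setminus U$ of $L-2k$ points with
\begin{equation}
P_S(j)=\begin{cases}
1,&j\in J_0\cup U,\\
\mu_j,&j\in J_1,\\
P_W(j)\big/\big(P_U(j)P_{J_2}'(j)\big),&j\in J_2 .
\end{cases}\label{program}
\end{equation}
The $Z$-qubits are those of the symbols at $S$. All other qubits, except those of the $2k$ requested parties, are $X$-qubits.

We first determine when a triple $(f,y,\xi)$ with $f=P_Sy$ and $\deg y<D$ satisfies the defining conditions. The degree bound on $f$ and Eq.~(\ref{c0}) hold automatically. On $J_1$ we have $z_j=\mu_jy(j)$. By induction over the gates, Eq.~(\ref{c1}) therefore says exactly that
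\begin{equation}
y(j)=u_j\qquad(j\in J_1),\label{run}
\end{equation}
where the $u_j$ are the gate inputs of the programmed circuit on input $\xi$. In that case $h_\omega$ is given by Eq.~(\ref{frac}).

To interpret Eq.~(\ref{c2}), consider for $\omega\in W$ the rational function
\[
\frac{y(x)\,P_W(x)/(x-\omega)}{P_U(x)\,P_{J_2}(x)} .
\]
Its numerator is a polynomial of degree at most $D+2k-2$. Its denominator has simple roots and degree greater than $D+2k$. So its residues sum to zero. By Eq.~(\ref{program}), and since the characteristic is two, this means
\begin{equation}
\sum_{j\in J_2}\frac{f(j)}{\omega-j}=\sum_{v\in U}\frac{c_v\,y(v)}{\omega-v}.
\end{equation}
A nonzero rational function of the form $\sum_{v\in U}\delta_v/(x-v)$ has fewer than $|U|\le2k$ zeros in $\F_q$, so it cannot vanish on all of $W$. Comparing with Eq.~(\ref{frac}), we see that, given Eq.~(\ref{run}), Eq.~(\ref{c2}) is equivalent to
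\begin{equation}
y(v)=\sum_{l:\,v_l=v}\xi_{\lceil l/2\rceil}\,e_l\qquad(v\in U).\label{term}
\end{equation}
As $f=y$ on $U$, this says that the bits of $a_i$ and $b_i$ both equal $\xi_i$, and that all other bits of the symbols at $U$ are zero.

To check (Z), let a word arising from $(f,y,\xi)$ vanish on the $Z$-qubits outside $E$. The parties of $E$ touch at most $2t$ symbols. Hence $f-P_Sy$ vanishes on at least $L-2k-2t$ points of $S$. By Eqs.~(\ref{c0}) and (\ref{program}), it also vanishes on the $D+2t$ points of $J_0$. Its degree is less than $L-2k+D$, so $f=P_Sy$. Then Eq.~(\ref{term}) holds, which gives (Z).

To check (X), let $\xi$ be the $i$th unit vector. Choose $y$ so that Eqs.~(\ref{run}) and (\ref{term}) hold, and so that $y(v)=0$ at every $v\in V\setminus U$ whose symbol is touched by $E$. This prescribes at most $N+2k+2t=D$ values at distinct points, so a solution of degree less than $D$ exists. The polynomial $f=P_Sy$ then gives a word of $\mathcal C$. This word has ones at $a_i$ and $b_i$, and it vanishes at the other requested parties, on all $Z$-qubits and on $E$. Lemma 1 completes the proof. $\square$

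{\it Discussion and conclusion.} For bounded $m$, even fault-free pairability forces $k=O(n\log\log n/\log n)$ [4]. Theorem 1 is therefore within a factor $O(\log\log n)$ of the largest possible $k$. At the same time, by Theorem 2, it approaches the largest fraction of faulty parties that one-way protocols can tolerate. It also gives a threshold against random noise. Suppose that each party is damaged independently with probability $p<1/4$, in an arbitrary way, and take $\varepsilon=(1/4-p)/2$. By Hoeffding's inequality, except with probability $e^{-2\varepsilon^2n}$, every requested pair with two undamaged members obtains an exact Bell pair.

With one qubit per party, Theorem 3 allows $k$ of order $n/\log^3n$ together with $t$ of order $n/\log^2n$. The results of [6,8] allow $k$ and $t$ of order $\sqrt n$, and only for faulty parties that are known in advance.

Three questions remain open. We do not know whether a constant fraction of faulty parties can be tolerated with $m=1$. Lemma 3 is an existence statement, and we have no efficient method for finding the set $S$. Finally, Theorem 2 concerns exact one-way protocols. Interaction with the senders, or a small error as in approximate error correction [22], might permit a fraction above $1/4$.

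In summary, the cross Bell channel need not be laid out in advance, and the other parties need not all be trusted. One fixed state, one round of single-qubit measurements and a Pauli correction at each receiver produce it between any chosen parties. Ordinary Bell measurements then teleport any multipartite qubit state through it.

\end{document}
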